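\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{M}

\title{A short proof of the specialization theorem for essential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Reichstein and Scavia compares the essential dimensions of the two fibers of a torsor over a complete discrete valuation ring. We give a short proof, based on elementary divisors and the lemmas of Hensel and Abhyankar. It shows that the two numbers are equal, also in mixed characteristic. Two hypotheses of the published statement have to be corrected, as we show by counterexamples.
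\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a linear algebraic group over a field $k$, and let $\alpha\in H^1(K,G)$ be the class of a torsor over an extension $K/k$. The class $\alpha$ \emph{descends} to an intermediate field $F$ if it lies in the image of $H^1(F,G)$. The smallest value of $\trdeg_k(F)$ for such a field is the \emph{essential dimension} $\ed_k(\alpha)$. Reichstein and Scavia \cite{RS} studied how this number changes under specialization. The purpose of this paper is to give a simpler proof of their main theorem.

Throughout, $A\subset R$ are complete discrete valuation rings with fraction fields $k\subset K$, and the maximal ideal $\m$ of $A$ lies in that of $R$. We write $k_0\subset K_0$ for the residue fields, $p\geqslant0$ for their characteristic, and $v\colon K^\times\to\Z$ for the normalized valuation. When $p=0$, the only ``power of $p$'' is $1$, and every positive integer is ``prime to $p$.'' We will consider the condition
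\begin{equation}\tag{$*$}\label{star}
\text{$v(a)$ is a power of $p$ for some $a\in K^\times$ which is algebraic over $k$.}
\end{equation}
It holds, for example, whenever $\m R$ is the maximal ideal of $R$.

As in \cite{BRV}, a finite group is \emph{weakly tame} at $p$ if its only normal $p$-subgroup is the trivial one. For a finite group $S$, a class in $H^1(K,S)$ is a conjugacy class of continuous homomorphisms $\Gal(K)\to S$. We call the image of such a homomorphism the \emph{monodromy group} of the class.

\begin{thm}\label{main}
Let $G$ be a smooth affine $A$-group scheme and let $\alpha\in H^1(R,G)$. Under any one of the assumptions {\rm(i)--(iii)} below, the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item If \eqref{star} holds, then $\ed_{k_0}(\alpha_{K_0})\leqslant\ed_k(\alpha_K)$. In general, $\ed_{k_0}(\alpha_{K_0})\leqslant\ed_k(\alpha_K)+1$.
\item $\ed_{k_0}(\alpha_{K_0})\geqslant\ed_k(\alpha_K)$.
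\end{enumerate}
In particular, \eqref{star} implies that $\ed_{k_0}(\alpha_{K_0})=\ed_k(\alpha_K)$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $p=0$, and $G$ is the base change of a $k_0$-group $H$ along a section $k_0\to A$ of the residue map.
\item $G^\circ$ is reductive, $G/G^\circ$ is finite over $A$, and $G(A)$ has a finite subgroup $S$ of order prime to $p$ such that $H^1(L,S)\to H^1(L,G)$ is onto for all fields $L\supset k$.
\item $G=S_A$ for a finite group $S$, and the monodromy group of $\alpha_K$ is weakly tame at $p$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{RS} with one improvement and two corrections. The improvement is part (b), which is asserted there only when $A=k_0[[t]]$ and $G$ is defined over $k_0$. The corrections are needed because \emph{the published statement is false as it stands}.

First, that statement asserts $\ed_{k_0}(\alpha_{K_0})\leqslant\ed_k(\alpha_K)$ without assuming \eqref{star}. This fails already for $G=\Z/2\Z$ and $A=\C[[t]]$; see Example~\ref{ex.ramified}. In fact there is a counterexample for every pair $A\subset R$ which violates \eqref{star}; see Proposition~\ref{prop.sharp}. So part (a) gives the published inequality for all pairs $A\subset R$ for which it can hold, and the best possible bound for the others. In the two applications given in \cite{RS}, the ideal $\m R$ is maximal.

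Second, the published form of (iii) asks that $S$, rather than the monodromy group, be weakly tame. The two conditions agree for connected torsors, the case to which the argument in \cite{RS} reduces. However, weak tameness does not pass to subgroups, and for disconnected torsors the published form fails even when $\m R$ is maximal; see Example~\ref{ex.wild}.

We keep the outline of \cite{RS}: restrict $v$ to a field of definition, extend the descended torsor after taking a root of a uniformizer, and compare closed fibers. In \cite{RS} this is carried out over the infinite extension generated by a compatible system of such roots. It requires an analysis of the Galois group of that field, a theorem of Florence \cite[Proposition 5.4]{Florence} on torsors over Puiseux series, and Nisnevich's case of the Grothendieck--Serre conjecture \cite{Nisnevich,Guo}, proved there by Bruhat--Tits theory. Case (iii) is handled by a separate argument. Related extension results have been obtained using root stacks \cite{BV,BIS} and loop torsors \cite{Ofek}.

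None of these results is used below. The comparison of closed fibers (Proposition~\ref{prop.fibers}) comes from the elementary divisors of one matrix. The extension step (Proposition~\ref{prop.extend}) is Abhyankar's lemma, followed in case (i) by averaging over a finite group. The three cases of the theorem are then proved together. Apart from textbook material, the only input is the affineness of $\GL_n/G$ for reductive $G$.

Several of the ideas come from earlier work. The passage from elementary divisors to limits is that of the classical proof of the Hilbert--Mumford criterion. The closest precedent for our proof of Proposition~\ref{prop.fibers} is due to Alper, Halpern-Leistner and Heinloth \cite{AHH}. They obtain Cartan decompositions from the affineness of $\GL_n/G$ and equivariant deformation theory, and our argument may be viewed as a matrix version of theirs. Conjugacy results like Lemma~\ref{lem.limit} go back to Kraft and Kuttler and are known in greater generality; see \cite[Section 3]{BMRT} and \cite{BHMR}. We prove the case we need using a slice, in the manner of Luna \cite{Luna}. For the use of the normalizer of a torus in case (i), compare \cite{CGR} and \cite[Section 8]{Ofek}. The use of weak tameness to exclude wild inertia comes from \cite{BRV}.

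\section{Preliminaries}

By a discrete valuation ring \emph{over} $A$ we mean one which contains and dominates $A$.

\subsection{Reductive groups}\label{sect.reductive}
We call a smooth affine $A$-group scheme $G$ \emph{reductive} if $G^\circ$ is reductive and $G/G^\circ$ is finite over $A$. The groups in (ii) and (iii) are reductive in this sense.

In case (i), let $U$ be the unipotent radical of $H$. For every field $L\supset k_0$, the map $H^1(L,H)\to H^1(L,H/U)$ is bijective. It is surjective because $H\to H/U$ splits, by the Levi decomposition in characteristic zero \cite{Mostow}. It is injective because every twisted form of $U$ has trivial $H^1$ \cite[I.5.5 and III.2.1]{Serre}. Replacing $H$ by $H/U$ therefore changes neither of the essential dimensions in Theorem~\ref{main}. \emph{From now on, we assume that $G$ is reductive.}

Choose a closed embedding $G\subset\GL_{n,A}$ \cite[Expos\'e VI$_{\mathrm B}$, 13.2]{SGA3} and set
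\[Y=\GL_{n,A}/G.\]
Since $G$ is reductive, $Y$ is an affine $A$-scheme of finite type, by Matsushima's criterion over a base \cite[Theorems 9.4.1 and 9.7.6]{Alper}. The quotient map $\GL_{n,A}\to Y$ is a $G$-torsor. Hence it is smooth, and $Y$ is smooth over $A$. If $B$ is a local $A$-algebra, then $H^1(B,\GL_n)$ is trivial, so pulling back this torsor gives a bijection
\begin{equation}\label{e.orbits}
\GL_n(B)\backslash Y(B)\xrightarrow{\ \sim\ }H^1(B,G),
\end{equation}
functorial in $B$.

\begin{lemma}\label{lem.hensel}
If $O$ is a Henselian discrete valuation ring over $A$ with residue field $F_0$, then $H^1(O,G)\to H^1(F_0,G)$ is bijective.
\end{lemma}

\begin{proof}
By Hensel's lemma, every $F_0$-point of a smooth $O$-scheme lifts to an $O$-point. For surjectivity, apply this to $Y_O$. For injectivity, apply it to the scheme of isomorphisms between two torsors.
\end{proof}

\subsection{Galois groups}\label{sect.galois}
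Let $L/F$ be a field extension. The map $\Gal(L)\to\Gal(F)$ is bijective if $L/F$ is purely inseparable. It is surjective if $F$ is algebraically closed in $L$; in that case, base change from $F$ to $L$ preserves monodromy groups.

\begin{lemma}\label{lem.abhyankar}
Let $F$ be a complete discretely valued field with uniformizer $\varpi$ and residue characteristic $p$. Let $E/F$ be a finite Galois extension whose group is weakly tame at $p$. Then its ramification index $e$ is prime to $p$, and $E(\varpi^{1/e})/F(\varpi^{1/e})$ is unramified, that is, \'etale on valuation rings.
\end{lemma}

\begin{proof}
The wild inertia group is a normal $p$-subgroup of $\Gal(E/F)$, so it is trivial. This means that $e$ is prime to $p$ and the residue extension is separable \cite[Chapter II, \S9]{Neukirch}. Abhyankar's lemma \cite[Tag 0BRM]{Stacks} says that such an extension becomes unramified over any finite extension of $F$ whose ramification index is divisible by $e$.
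\end{proof}

\section{Torsors over discrete valuation rings}

\begin{lemma}\label{lem.limit}
Let $L$ be a field containing $k_0$, let $x\in Y(L)$, and let $\lambda\colon\Gm\to\GL_{n,L}$ be a cocharacter. Suppose that $s\mapsto\lambda(s)x$ extends to a morphism $\xi\colon\mathbb A^1_L\to Y_L$. Then $x$ and the limit $z=\xi(0)$ lie in the same $\GL_n(L)$-orbit.
\end{lemma}

\begin{proof}
We have $\xi(as)=\lambda(a)\xi(s)$, so $\lambda$ fixes $z$. The orbit map $\phi\colon\GL_{n,L}\to Y_L$, $g\mapsto gz$, is therefore $\Gm$-equivariant, where $\Gm$ acts on $\GL_{n,L}$ through conjugation by $\lambda$. It is also smooth, because over $\cl L$ it is a translation followed by the quotient map. Choose a $\Gm$-stable complement $W\subset\Mat_n(L)$ to the kernel of $d\phi_1$. The restriction of $\phi$ to $(1+W)\cap\GL_{n,L}$ is \'etale at $1$. Hence there is a unique formal series
\[h(s)=1+\sum_{d\geqslant1}w_ds^d\quad(w_d\in W)\qquad\text{such that}\qquad h(s)z=\xi(s),\]
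and it remains the only solution over $\cl L$.

For $a\in\cl L^\times$, the series $\lambda(a)^{-1}h(as)\lambda(a)$ is also a solution. Thus
\[h(as)=\lambda(a)h(s)\lambda(a)^{-1}.\]
It follows that $\det h(s)=1$ and that $w_d$ has weight $d$. Only finitely many weights occur in $W$, so $h(s)\in\GL_n(L[s])$. Since $Y$ is affine, the identity $h(s)z=\xi(s)$ holds in $Y(L[s])$. Setting $s=1$ gives $h(1)z=x$.
\end{proof}

\begin{prop}\label{prop.fibers}
Let $O$ be a discrete valuation ring over $A$. If two $G$-torsors over $O$ have isomorphic generic fibers, then they have isomorphic closed fibers.
\end{prop}

\begin{proof}
Let $F$ be the fraction field, $F_0$ the residue field and $\varpi$ a uniformizer of $O$. By \eqref{e.orbits}, the torsors are given by points $y,y'\in Y(O)$ with $y'=gy$ for some $g\in\GL_n(F)$. By the theorem on elementary divisors,
\[g=g_1\lambda(\varpi)g_2,\qquad g_1,g_2\in\GL_n(O),\qquad\lambda(s)=\operatorname{diag}(s^{m_1},\dots,s^{m_n}).\]
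Replacing $y$ by $g_2y$ and $y'$ by $g_1^{-1}y'$, we may assume that $y'=\lambda(\varpi)y$. Let $y_0,y_0'\in Y(F_0)$ be the reductions of $y,y'$.

The coordinate ring of $Y$ is graded by $\lambda$: a function $f$ has degree $d$ if $f(\lambda(s)x)=s^df(x)$ identically. For such a function, $f(y')=\varpi^df(y)$, and both $f(y)$ and $f(y')$ lie in $O$. Therefore
\[f(y_0)=0\ \text{ if }d<0,\qquad f(y_0')=0\ \text{ if }d>0,\qquad f(y_0)=f(y_0')\ \text{ if }d=0.\]
Since $Y$ is affine, this says that the limits of $\lambda(s)y_0$ and of $\lambda(s)^{-1}y'_0$ as $s\to0$ exist and are equal. By Lemma~\ref{lem.limit}, $y_0$ and $y_0'$ lie in the same $\GL_n(F_0)$-orbit. Now apply \eqref{e.orbits} again.
\end{proof}

\begin{prop}\label{prop.extend}
Let $O$ be a complete discrete valuation ring over $A$, with fraction field $F$ and uniformizer $\varpi$, and let $\beta\in H^1(F,G)$. Assume {\rm(i)}, {\rm(ii)} or {\rm(iii)}, where {\rm(iii)} now refers to the monodromy group of $\beta$. Then, for some $r$ prime to $p$, the class $\beta_{F(\varpi^{1/r})}$ extends to a class $\beta'\in H^1(O[\varpi^{1/r}],G)$. In case {\rm(ii)}, one can choose $\beta'$ to be induced from an $S$-torsor.
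\end{prop}

\begin{proof}
In cases (ii) and (iii), $\beta$ comes from a homomorphism $\Gal(F)\to S$ with weakly tame image. By Lemma~\ref{lem.abhyankar}, this homomorphism becomes unramified over $F(\varpi^{1/r})$ for some $r$ prime to $p$. It then defines an $S$-torsor over the valuation ring $O[\varpi^{1/r}]$, as required.

In case (i), let $T$ be a maximal torus of $H$ and let $N$ be its normalizer; thus $N^\circ=T$. Every twisted form of $H_F$ has a maximal torus defined over $F$, so $H^1(F,N)\to H^1(F,H)$ is surjective \cite[III.4.3, Lemma 6]{Serre}. Represent $\beta$ by a cocycle $c\colon\Gamma\to N(E)$, where $E/F$ is a finite Galois extension with group $\Gamma$ and valuation ring $O_E$. Enlarging $E$, we may assume that $O_E$ contains a finite extension $l$ of $k_0$ such that $T_l$ is split and $N(l)$ meets every geometric component of $N$. By Lemma~\ref{lem.abhyankar}, after adjoining a root of $\varpi$ to $F$ and $E$, and renaming this root $\varpi$, we may also assume that $E/F$ is unramified.

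Now $N(E)=T(E)N(l)$, and $\varpi$ is a uniformizer of $E$. Hence every element of $N(E)$ is uniquely of the form $\lambda(\varpi)b$, where $\lambda$ is a cocharacter of $T_E$ and $b\in N(O_E)$. Write $c_\gamma=\lambda_\gamma(\varpi)b_\gamma$, and put $\gamma*\lambda=b_\gamma({}^\gamma\lambda)b_\gamma^{-1}$. In additive notation for cocharacters, the relation $c_{\gamma\delta}=c_\gamma\,{}^\gamma c_\delta$ becomes
\[b_{\gamma\delta}=b_\gamma\,{}^\gamma b_\delta,\qquad\lambda_{\gamma\delta}=\lambda_\gamma+\gamma*\lambda_\delta.\]
By the first identity and Galois descent, $(b_\gamma)$ defines a $G$-torsor over $O$. Summing the second over $\delta$ gives
\[\mu=m\lambda_\gamma+\gamma*\mu,\qquad\text{where }m=|\Gamma|\text{ and }\mu=\sum_{\delta\in\Gamma}\lambda_\delta.\]
Let $\rho=\varpi^{1/m}$. Since $F(\rho)/F$ is totally ramified, $\Gal(E(\rho)/F(\rho))=\Gamma$, and
\[\mu(\rho)^{-1}\,c_\gamma\,{}^\gamma(\mu(\rho))=(-\mu+m\lambda_\gamma+\gamma*\mu)(\rho)\,b_\gamma=b_\gamma.\]
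Thus $(c_\gamma)$ and $(b_\gamma)$ define the same class over $F(\rho)$, and this class extends to $O[\rho]$.
\end{proof}

\section{Proof of Theorem \ref{main}(a)}

It suffices to show that
\begin{equation}\label{e.goal}
\ed_{k_0}(\alpha_{K_0})\leqslant\trdeg_k(F)
\end{equation}
for every field $k\subset F\subset K$ such that $\alpha_K$ descends to $F$ and $v(F^\times)$ contains a power of $p$. Indeed, start with a field of definition of transcendence degree $\ed_k(\alpha_K)$. If \eqref{star} holds, adjoin the element $a$, which does not change the transcendence degree. Otherwise adjoin a uniformizer of $R$, which increases it by at most $1$.

To prove \eqref{e.goal}, we may assume that $F$ is algebraically closed in $K$. Let $\hat F\subset K$ be the completion of $F$, let $O$ be the valuation ring of $\hat F$, and let $\varpi$ be a uniformizer of $O$. Then $v(\varpi)$ is a power of $p$. The fields $F$ and $\hat F$ have the same residue field $F_0\subset K_0$.

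Descend $\alpha_K$ to $F$, and let $\beta$ be the resulting class over $\hat F$. In case (iii), the monodromy groups over $F$ and over $K$ agree by Section~\ref{sect.galois}. That of $\beta$ lies between them, so it is weakly tame. In all three cases, Proposition~\ref{prop.extend} therefore extends $\beta$ to a class $\beta'$ over $O[\varpi^{1/r}]$, with $r$ prime to $p$. The residue field of this ring is $F_0$.

Since $r$ is prime to $v(\varpi)$, the extension $K(\varpi^{1/r})/K$ has degree and ramification index both equal to $r$. Its valuation ring $R'\supset O[\varpi^{1/r}]$ thus has residue field $K_0$. The classes $\alpha_{R'}$ and $\beta'_{R'}$ have the same generic fiber. By Proposition~\ref{prop.fibers} they have the same closed fiber, so $\alpha_{K_0}$ descends to $F_0$.

Finally, $\trdeg_{k_0}(F_0)\leqslant\trdeg_k(F)$. Indeed, a nonzero polynomial relation over $k$ among elements of $F\cap R$ can be scaled to have coefficients in $A$, not all in $\m$. It then reduces to a nonzero relation over $k_0$ among their residues. This proves \eqref{e.goal}.\qed

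\section{Proof of Theorem \ref{main}(b)}\label{sect.b}

Let $\alpha_{K_0}$ descend to $\beta_0\in H^1(L,G)$, where $k_0\subset L\subset K_0$ and $\trdeg_{k_0}(L)=d=\ed_{k_0}(\alpha_{K_0})$. Choose $x_1,\dots,x_d\in R$ whose residues $\cl x_1,\dots,\cl x_d$ form a transcendence basis of $L/k_0$. Let $L'$ be the separable closure of $k_0(\cl x_1,\dots,\cl x_d)$ in $L$.

We claim that $\beta_0$ descends to $L'$. In case (i), $L'=L$. In the other cases $\Gal(L)=\Gal(L')$, so it suffices to show that $\beta_0$ is induced from an $S$-torsor. This is clear in case (iii). In case (ii), choose a complete discrete valuation ring over $A$ with residue field $L$; one exists by \cite[Theorem 29.1]{Matsumura}. Lift $\beta_0$ to this ring by Lemma~\ref{lem.hensel}, and apply Proposition~\ref{prop.extend} to the generic fiber of the lift. The resulting class $\beta'$ is induced from an $S$-torsor, and its closed fiber is $\beta_0$ by Proposition~\ref{prop.fibers}. The claim follows.

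Now let $F$ be the algebraic closure of $k(x_1,\dots,x_d)$ in $K$, let $O=F\cap R$, and let $F_0$ be the residue field of $O$. Given a monic polynomial over $O$, any simple root of its reduction in $K_0$ lifts to a root in $R$. This root is algebraic over $F$, so it lies in $O$. Hence $O$ is Henselian and $L'\subset F_0$.

By the claim, $\alpha_{K_0}$ descends to $F_0$. Using Lemma~\ref{lem.hensel}, lift the descended class to $\beta\in H^1(O,G)$. Then $\beta_R$ and $\alpha$ have the same closed fiber, so $\beta_R=\alpha$ by the same lemma. Consequently, $\ed_k(\alpha_K)\leqslant\trdeg_k(F)\leqslant d$.\qed

\section{Counterexamples}

This section justifies the two corrections to \cite[Theorem 1.2]{RS}. It plays no part in the proof of Theorem~\ref{main}.

\begin{example}\label{ex.ramified}
Embed $A=\C[[t]]$ in $R=\C(u)[[\pi]]$ by $t\mapsto u\pi^2$. Let $G=\Z/2\Z$ and let $\alpha$ be the class of $R[\sqrt u]$. All of (i), (ii) and (iii) hold, in their published form as well. Since $K(\sqrt u)=K(\sqrt t)$, the class $\alpha_K$ descends to $k$. On the other hand, $\alpha_{K_0}$ is the class of $\C(\sqrt u)/\C(u)$, which does not descend to $\C$. Thus
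\[\ed_k(\alpha_K)=0\qquad\text{and}\qquad\ed_{k_0}(\alpha_{K_0})=1.\]

The step of the published proof that fails is \cite[Lemma 4.1]{RS}. It would give a discrete valuation ring between $A$ and $R$ with residue field $\C$, containing a uniformizer $\pi'$ of $R$. But the residue of $t/(\pi')^2$ is $u$ times a nonzero square in $\C(u)$, so it does not lie in $\C$.
\end{example}

\begin{prop}\label{prop.sharp}
Suppose that $A\subset R$ does not satisfy \eqref{star}. Then there are a finite group $S$, weakly tame at $p$, and a connected $S$-torsor $\alpha$ over $R$ such that $\ed_k(\alpha_K)=0<\ed_{k_0}(\alpha_{K_0})$.
\end{prop}

\begin{proof}
Let $F$ be the algebraic closure of $k$ in $K$, and let $\varpi$ be a uniformizer of $O=F\cap R$. By assumption, some prime $q\neq p$ divides $v(\varpi)$. Thus $\varpi=ub^q$ with $u\in R^\times$ and $b\in K^\times$. Let $E/F$ be the splitting field of the Eisenstein polynomial $X^q-\varpi$, and let $S$ be its Galois group. As $S$ is transitive of prime degree $q$, each of its nontrivial normal subgroups is transitive, and so has order divisible by $q$. Hence $S$ is weakly tame at $p$.

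The algebra $E\otimes_FK$ is a field by Section~\ref{sect.galois}. It is the splitting field of $X^q-u$ over $K$, so it is unramified. It therefore defines a connected $S$-torsor $\alpha$ over $R$ with $\ed_k(\alpha_K)=0$. If $\ed_{k_0}(\alpha_{K_0})$ were $0$, the argument of Section~\ref{sect.b} with $d=0$ would give $\alpha=\beta_R$ for some $\beta\in H^1(O,S)$. Since $\Gal(K)\to\Gal(F)$ is surjective, $\beta_F$ would be the class of $E/F$. This is impossible, because $E/F$ is ramified.
\end{proof}

The last example shows that the failure of specialization for $p$-groups, observed in equal characteristic in \cite[Lemma 9.1]{RS}, also affects weakly tame groups containing them.

\begin{example}\label{ex.wild}
Let $k_0=\cl{\mathbb F}_2$, and let $A$ be obtained by adjoining $\sqrt{-1}$ to the ring of Witt vectors of $k_0$. Let $\tilde R$ be the completed localization of $A[x_1,\dots,x_4]$ at the prime ideal generated by $\m$. The group $C=\Z/4\Z$ permutes the variables cyclically and acts faithfully on the residue field $k_0(x_1,\dots,x_4)$. Hence $\tilde R$ is a $C$-torsor over the complete discrete valuation ring $R=\tilde R^C$, and $\m R$ is maximal. Embed $C$ in the symmetric group $S$ on five letters, which is weakly tame at $2$, and let $\alpha\in H^1(R,S)$ be the induced class.

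Since $\sqrt{-1}\in k$, Kummer theory gives $\ed_k(\alpha_K)\leqslant1$. Suppose that $\alpha_{K_0}$ descends to a field $L$ with $\trdeg_{k_0}(L)\leqslant1$. We may take $L$ algebraically closed in $K_0$. The descended class then has monodromy group $C$, so $L$ has a cyclic extension $L'$ of degree $4$ inside $k_0(x_1,\dots,x_4)$. By L\"uroth's theorem, $L'\simeq k_0(x)$. This is a contradiction, since $\operatorname{PGL}_2(k_0)$ has no element of order $4$ in characteristic $2$. Therefore
\[\ed_k(\alpha_K)\leqslant1<\ed_{k_0}(\alpha_{K_0}).\]
\end{example}

\end{document}
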